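\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EXP}{\textup{EXPTIME}}
\newcommand{\NEXP}{\textup{NEXPTIME}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim:} #1\par\medskip\noindent}

\title{Network Security Games and Randomized Interdiction:\\ Models and Exponential-Time Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-sum games in which one player moves through a network while the other blocks $\Gamma$ of its edges at random. In the network security game, an attacker chooses a path to one of several targets of different value, and a defender places $\Gamma$ checkpoints. Both best-response problems are known to be NP-hard, which leaves the complexity of the game itself undetermined.

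We prove that the game is \EXP-complete, even on acyclic digraphs with a single source. Hence it admits no polynomial-time algorithm, and this conclusion needs no unproven assumption. The same construction shows that path-based randomized network interdiction, or equivalently maximum robust flow, is \EXP-complete for polynomially bounded capacities, and that the integral robust flow problem is \NEXP-complete. These two problems were known to be hard for $\mathrm{P}^{\mathrm{NP}[\log]}$ and $\Sigma_2^{\mathrm{P}}$, respectively. We finally give instances in which every optimal strategy has exponential support. The proofs turn a clique-counting argument, also used in the theory of robust flows over time, into a device that confines the blocking player to scenarios described by a Boolean formula.
\end{abstract}

\section{Introduction}

Checkpoints on roads, inspections in supply chains and filters in communication networks have to be placed before the route of an intruder is known. There are rarely enough of them to close every route, and a fixed placement can be observed and avoided. The defender therefore randomizes. A standard model for this situation is the \emph{network security game} of Tsai et al.~\cite{Tsai} and Jain et al.~\cite{Jain}. An attacker travels from a source to a target of his choice, and he causes a damage that depends on the target unless he meets a checkpoint.

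We consider the following task. Given a directed network, target values and a number $\Gamma$, find a probability distribution over placements of $\Gamma$ checkpoints that minimizes the largest expected damage. We also consider its capacitated relative, \emph{randomized network interdiction}, in which the second player sends a flow along many paths at once.

In both games each player has exponentially many pure strategies. The natural linear programs are thus exponentially large in both dimensions, and the equivalence of optimization and separation yields neither an algorithm nor a hardness proof. One may still hope that the network structure allows a compact description of optimal play. We show that this hope fails: the games are as hard as any problem solvable in exponential time.

\paragraph{Related Work.}
Washburn and Wood~\cite{WW} solved the game between an evader and a single inspector by network flow techniques. If all targets have the same value, then $\Gamma$ random edges of a minimum cut form an optimal placement. For different values, Tsai et al.~\cite{Tsai} optimize the marginal probabilities of the edges by a compact linear program. Jain et al.~\cite{Jain} showed that this approach can be suboptimal, proved that both best-response problems are NP-hard, and gave a double oracle algorithm. It was later scaled to large road networks~\cite{JCT}. To our knowledge, the complexity of the game itself has not been determined.

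Randomized network interdiction is due to Bertsimas, Nasrabadi and Orlin~\cite{BNO}, who gave an $O(\Gamma)$-approximation. The value of its path-based version equals the value of a maximum robust flow. Aneja, Chandrasekaran and Nair~\cite{ACN} compute such a flow in polynomial time for $\Gamma=1$. Disser and Matuschke~\cite{DM} proved NP-hardness for unbounded $\Gamma$ by a reduction from the clique problem. The strongest results we know are those of Matuschke~\cite{Mat}. He showed NP-hardness for every fixed $\Gamma\ge2$ and, for unbounded $\Gamma$, hardness for $\mathrm{P}^{\mathrm{NP}[\log]}$ as well as $\Sigma_2^{\mathrm{P}}$-hardness of the integral version. His reduction confines the interdictor to the cliques of a compatibility graph. It is the closest precursor of our Proposition~\ref{prop:rigid}, which we prove independently of it.

Zero-sum games whose payoffs are computed by an arbitrary Boolean circuit are \EXP-complete, as shown by Feigenbaum, Koller and Shor~\cite{FKS}; see also~\cite{FIKU}. In our games there is no circuit. The payoff only tests whether a path meets a set of edges, and \emph{every} set of $\Gamma$ edges is allowed.

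Related arguments appear in the work of Gottschalk, Koster, Liers, Peis, Schmand and Wierz~\cite{GKLPSW} on flows over time with uncertain travel times. In the proof of their Theorem~1, a budget of $r$ delays selects $r$ vertices of a graph, and a bottleneck overflows only if these vertices span $\binom r2$ edges. In the proof of their Proposition~7, the budget is just large enough to leave one prescribed path intact, so that the flow on each path is tested separately. The count $\binom r2$ also appears in hardness proofs for deterministic interdiction~\cite{Wood}, and our way of storing it in a cut follows that line of work; see also~\cite{CZ}.

\paragraph{Our Contribution.}
We combine two ideas. A clique count, as in~\cite{GKLPSW}, is used to restrict the blocking player to a family of scenarios described by a Boolean formula. Each of these scenarios leaves exactly one of $2^m$ tracks open in each of several blocks of the network. The tracks and scenarios then form the rows and columns of an exponentially large linear program, and this program can simulate an exponential-time computation.

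Table~\ref{tab} summarizes the results. For randomized interdiction, the restriction is enforced by auxiliary flows (Theorem~\ref{thm:flow}), and the integral case follows in the same way (Theorem~\ref{thm:int}). The security game has no capacities, and the defender has to meet a separate bound for every target. Two further steps are needed there (Theorem~\ref{thm:game}). We pad the scenarios so that their marginal probabilities are known in advance, and we simulate a target of infinite value by one of finite value.

\begin{table}[tb]
\centering
\begin{tabular}{lll}
\toprule
Problem & previously known & this paper\\
\midrule
network security game & best responses NP-hard \cite{Jain} & \EXP-complete (Thm.~\ref{thm:game})\\
randomized interdiction & $\mathrm{P}^{\mathrm{NP}[\log]}$-hard \cite{Mat} & \EXP-complete (Thm.~\ref{thm:flow})\\
integral robust flow & $\Sigma_2^{\mathrm{P}}$-hard \cite{Mat} & \NEXP-complete (Thm.~\ref{thm:int})\\
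\bottomrule
\end{tabular}
\caption{Complexity results of Section~\ref{sec:complexity}. They concern exact values, directed networks, and a budget $\Gamma$ that is part of the input.}
\label{tab}
\end{table}

By the time hierarchy theorem, none of these problems can be solved in polynomial time. We also show that optimal strategies may need exponential support (Proposition~\ref{prop:support}). As a by-product, this answers a question of~\cite{GKLPSW} on the number of paths in an optimal robust flow over time.

\paragraph{Outline.}
Section~\ref{sec:model} defines the games and builds the network on which all reductions rest. Section~\ref{sec:complexity} contains the completeness proofs, and Section~\ref{sec:support} bounds the support of optimal strategies. Section~\ref{sec:open} lists open problems.

\section{Modeling Techniques for Randomized Blocking Games}
\label{sec:model}

\paragraph{Paths and Scenarios.}
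An instance contains a digraph $G$, a source and a budget $\Gamma\in\mathbb N$. A \emph{scenario} is a set $S$ of at most $\Gamma$ edges. A path \emph{survives} $S$ if it has no edge in $S$. A \emph{strategy} of the blocking player is a probability distribution $\mu$ on scenarios. Numbers are encoded in binary. We use parallel edges freely, since subdividing all edges removes them and changes none of the values below.

\paragraph{Network Security Game.}
Some vertices $t$ are \emph{targets} with rational values $w_t>0$. The attacker chooses a path $P$ from the source to a target $t(P)$, possibly passing other targets on the way. The value of the game is
\[
\min_{\mu}\ \max_{P}\ w_{t(P)}\cdot\Pr_{S\sim\mu}[P\text{ survives }S].
\]

\paragraph{Randomized Interdiction and Robust Flows.}
Here we are given a destination $d$ and edge capacities $u_e$. A \emph{flow} assigns amounts $x_P\ge0$ to the paths from the source to $d$ such that $\sum_{P\ni e}x_P\le u_e$ for every edge $e$. Write $x(S)$ for the total amount on paths that survive $S$. By the minimax theorem,
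\[
\min_\mu\ \max_x\ \mathbb E_{S\sim\mu}[x(S)]\;=\;\max_x\ \min_S\ x(S).
\]
The left-hand side is the value of the randomized interdiction problem, and the right-hand side is the maximum \emph{robust value} of a flow.

For both games, the decision problem asks whether the value is at most a given rational number. Listing all paths and scenarios gives a linear program of exponential size, so both problems lie in \EXP. The \emph{integral robust flow problem} asks whether some flow with integral $x_P$ has at least a given robust value. It lies in \NEXP, since one can guess all $x_P$ and check all scenarios.

\paragraph{Tuple Systems.}
We reduce from the following problem on marginal distributions.

\begin{definition}
A \emph{tuple system} consists of integers $k,m\ge1$ and a satisfiable formula $\varphi$ in conjunctive normal form. The first $n=km$ variables of $\varphi$ are grouped into $k$ consecutive \emph{blocks} of $m$ variables. Let $\F$ be the set of tuples $(\alpha_1,\dots,\alpha_k)\in(\{0,1\}^m)^k$ that extend to a satisfying assignment. The system is \emph{balanced} if there is a probability distribution on $\F$ under which every $\alpha_c$ is uniform on $\{0,1\}^m$.
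\end{definition}

The next proof is a succinct version of the classical simulation of computations by linear programs~\cite{DLR}.

\begin{proposition}\label{prop:balanced}
Deciding whether a tuple system is balanced is \EXP-hard.
\end{proposition}

\begin{proof}
Fix a language in \EXP. The computation table of a Turing machine (see~\cite{Pap}) provides a finite alphabet $\Sigma$, a rule $\Sigma^3\to\Sigma$ and, for every input, a table with $N\times N$ cells $(t,i)$, where $0\le t,i<N$, $N\ge3$, and $\log N$ is polynomial. The entry of $(0,i)$ is computable in polynomial time from $i$ and the input. For $t\ge1$, the entry of $(t,i)$ results from applying the rule to the entries of $(t-1,i+\delta)$, $\delta\in\{-1,0,1\}$, with columns taken modulo $N$. The input is accepted if and only if $(N-1,0)$ holds a designated symbol.

We define a set system. It has an element $\langle t,i\rangle$ for each cell, and elements $\langle t,i,\delta,\sigma\rangle$ for all $t\ge1$, $i$, $\delta$ and $\sigma\in\Sigma$. A cell with $t\ge1$ has one set for every triple $(\sigma_{-1},\sigma_0,\sigma_1)\in\Sigma^3$, and the \emph{output} $\sigma$ of this set is given by the rule. A cell with $t=0$ has a single set, whose output $\sigma$ is its entry. A set of cell $(t,i)$ consists of
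\begin{itemize}
\item the element $\langle t,i\rangle$,
\item the elements $\langle t,i,\delta,\sigma'\rangle$ for all $\delta$ and all $\sigma'\ne\sigma_\delta$, if $t\ge1$,
\item the elements $\langle t+1,i-\delta,\delta,\sigma\rangle$ for all $\delta$, if $t<N-1$.
\end{itemize}
For the cell $(N-1,0)$ we keep only the sets whose output is the designated symbol. We encode the elements as strings in $\{0,1\}^m$ for a polynomial $m$, and we add a singleton set for every unused string. A \emph{cover} is a choice of weights $y_T\ge0$ on the sets such that every string has total weight exactly $1$.

\claim{A cover exists if and only if the input is accepted.}
Call the set of a cell \emph{correct} if its triple agrees with the table; the sets in row $0$ are correct. If the input is accepted, the correct sets and the singletons partition $\{0,1\}^m$. Conversely, let $y$ be a cover, and suppose that the correct sets of row $t-1$ have weight $1$. If $\sigma$ is the entry of $(t-1,i+\delta)$, they already cover $\langle t,i,\delta,\sigma\rangle$. So every set of $(t,i)$ with positive weight has $\sigma_\delta=\sigma$ for each $\delta$, which means that it is correct. Because of $\langle t,i\rangle$, its weight is $1$. The latter argument also applies to row $0$. By induction, the correct set of $(N-1,0)$ is present, and the input is accepted.

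\medskip
Every set has at most $3|\Sigma|+1$ elements. Let $k=(3|\Sigma|+1)!$, which is a constant. Let $\F$ consist of all $k$-tuples that list, in any order, each element of some set $T$ exactly $k/|T|$ times. Membership in $\F$ can be tested in polynomial time, so the Cook--Levin construction yields a suitable formula $\varphi$.

Given a cover, choose $T$ with probability $2^{-m}|T|y_T$ and list it in uniformly random order. Then every coordinate is uniform. Conversely, let a distribution on $\F$ have uniform coordinates, and let $\pi_T$ be the probability that the tuple lists $T$. A random coordinate equals the string $\alpha$ with probability $\sum_{T\ni\alpha}\pi_T/|T|=2^{-m}$. Hence $y_T=2^m\pi_T/|T|$ is a cover.
\end{proof}

\paragraph{From Formulas to Cliques.}
Following Karp~\cite{Karp}, we turn $\varphi$ into a multipartite graph $H_\varphi$. Each variable has a part $\{v_\lambda,v_{\bar\lambda}\}$, where $\lambda$ and $\bar\lambda$ are its two literals. Each clause has a part with one \emph{clause vertex} for each of its literals. One more part consists of a single vertex $g$. Vertices in different parts are adjacent, except that a clause vertex for $\lambda$ is not adjacent to $v_{\bar\lambda}$. Let $r\ge2$ be the number of parts.

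The \emph{padded} graph $H^+_\varphi$ has an additional \emph{blank} vertex in every clause part and in the part of $g$. Blank vertices are adjacent to all vertices of other parts, except that $g$ is adjacent to no blank vertex.

In either graph, an $r$-clique $K$ contains one vertex of every part. We call $\lambda$ \emph{true} if $v_\lambda\in K$ and \emph{false} otherwise, and we write $\alpha_c(K)\in\{0,1\}^m$ for the resulting assignment of block $c$. The tuples $(\alpha_1(K),\dots,\alpha_k(K))$ obtained from $H_\varphi$ are exactly those in $\F$. The $r$-cliques of $H_\varphi^+$ that contain $g$ are exactly the $r$-cliques of $H_\varphi$.

\paragraph{The Selection Network.}
Let $H$ be $H_\varphi$ or $H_\varphi^+$, and let $L\ge0$ be an integer. Set
\begin{gather*}
A=n+1,\qquad B=A\,|E(H)|,\qquad C=rB,\\
\Gamma_0=A\Bigl(|E(H)|-\binom r2\Bigr)+B\,|V(H)|+3n,\qquad \Gamma=\Gamma_0+L .
\end{gather*}
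The \emph{selection network} $G$ has vertices $s$ and $d$, one vertex for every vertex and every edge of $H$, and vertices $o_1,\dots,o_n$. It also has four vertices $\lambda^1,\dots,\lambda^4$ for every literal $\lambda$ of the first $n$ variables. From now on, $\lambda$ ranges over these $2n$ literals only. Let $o_j^-=g$ if variable $j$ is the first of its block, and $o_j^-=o_{j-1}$ otherwise. There are five types of edges (see Figure~\ref{fig}):
\begin{enumerate}
\item[1)] $L$ parallel edges $(s,d)$;
\item[2)] for $v\in V(H)$, $B$ parallel edges $(s,v)$, called \emph{probes}, and $B$ parallel edges $(v,d)$;
\item[3)] for $f\in E(H)$, $A$ parallel edges $(s,f)$ and, for both ends $v$ of $f$, $A$ parallel edges $(f,v)$;
\item[4)] for every $\lambda$, the \emph{chain} $s,\lambda^1,\lambda^2,\lambda^3,\lambda^4,d$ with middle edge $a_\lambda=(\lambda^2,\lambda^3)$, and the edges $(\lambda^1,v_{\bar\lambda})$ and $(v_\lambda,\lambda^4)$;
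\item[5)] for every literal $\lambda$ of variable $j\le n$, the \emph{rails} $(o_j^-,\lambda^2)$ and $(\lambda^3,o_j)$.
\end{enumerate}
The network is acyclic. Write $d_c=o_{cm}$ for the end of block $c$. For $\alpha\in\{0,1\}^m$, the \emph{track} $Q_{c,\alpha}$ is the path from $g$ to $d_c$ that uses only rails and the edges $a_\lambda$ of those literals of block $c$ that hold under $\alpha$. Let $P_{c,\alpha}$ consist of a fixed probe $(s,g)$ followed by $Q_{c,\alpha}$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,vx/.style={circle,draw,inner sep=1pt,minimum size=21pt}]
\node[vx] (s) at (0,0) {$s$};
\node[vx] (l1) at (2,0) {$\lambda^1$};
\node[vx] (l2) at (4,0) {$\lambda^2$};
\node[vx] (l3) at (6.4,0) {$\lambda^3$};
\node[vx] (l4) at (8.4,0) {$\lambda^4$};
\node[vx] (d) at (10.4,0) {$d$};
\node[vx] (vb) at (2,1.4) {$v_{\bar\lambda}$};
\node[vx] (v) at (8.4,1.4) {$v_\lambda$};
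\node[vx] (om) at (4,-1.4) {$o_j^-$};
\node[vx] (o) at (6.4,-1.4) {$o_j$};
\draw[->] (s)--(l1); \draw[->] (l1)--(l2);
\draw[->,very thick] (l2)--node[above]{$a_\lambda$}(l3);
\draw[->] (l3)--(l4); \draw[->] (l4)--(d);
\draw[->] (l1)--(vb); \draw[->] (v)--(l4);
\draw[->,dashed] (om)--(l2); \draw[->,dashed] (l3)--(o);
\end{tikzpicture}
\caption{The edges that belong to a literal $\lambda$ of variable $j$; rails are dashed. An intended scenario blocks either $a_\lambda$ or both end edges of the chain. In both cases no surviving path can use the chain to enter a track and continue along it, or to leave a track and reach $d$.}
\label{fig}
\end{figure}

For an $r$-clique $K$ of $H$, the \emph{intended scenario} $S_K$ consists of
\begin{itemize}
\item all edges $(s,d)$, all probes $(s,v)$ with $v\notin K$, and all edges $(v,d)$ with $v\in K$,
\item all edges $(s,f)$ for which $f$ has an end outside $K$,
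\item the edges $(s,\lambda^1)$ and $(\lambda^4,d)$ for every true $\lambda$, and the edge $a_\lambda$ for every false $\lambda$.
\end{itemize}
It has exactly $\Gamma$ edges.

\begin{proposition}\label{prop:intended}
No path from $s$ to $d$ or to a vertex of $V(H)\setminus K$ survives $S_K$. Every $s$-$d_c$-path that survives $S_K$ ends with the track $Q_{c,\alpha_c(K)}$. In particular, there is no such path if $g\notin K$.
\end{proposition}

\begin{proof}
Consider the set formed by $s$, $K$, the edges of $H$ inside $K$, all $o_j$, the vertices $\lambda^2,\lambda^3,\lambda^4$ for true $\lambda$, and the vertices $\lambda^1,\lambda^2$ for false $\lambda$. Every edge of $G$ that leaves this set belongs to $S_K$. This proves the first statement.

Now follow a surviving $s$-$d_c$-path backwards. It enters $o_j$ from some $\lambda^3$, and it enters $\lambda^3$ through $a_\lambda$. So $\lambda$ is true. The only edge into $\lambda^1$ is then blocked, and the path must enter $\lambda^2$ from $o_j^-$. Repeating this argument $m$ times leads to $g$.
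\end{proof}

The blocking player is free to choose other scenarios. We measure what this costs. Let $G^\circ$ be $G$ without the rails, and let $\Z$ be the set of $s$-$d$-paths in $G^\circ$. These paths have at most five edges, so $|\Z|$ is polynomial in the size of $G$. The \emph{exposure} of an edge set $S$ is the integer
\[
X(S)=(C+1)\cdot\bigl|\{P\in\Z: P\text{ survives }S\}\bigr|+\bigl|\{\text{probes not in }S\}\bigr| .
\]

\begin{proposition}\label{prop:rigid}
Every scenario $S$ of $G$ satisfies $X(S)\ge C$. If $X(S)=C$, then $|S|=\Gamma$, no path of $\Z$ survives $S$, and there is an $r$-clique $K$ with the following properties:
\begin{enumerate}
\item[(a)] a probe $(s,v)$ lies outside $S$ if and only if $v\in K$;
\item[(b)] if $g\in K$, then $P_{c,\alpha_c(K)}$ survives $S$ for every $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
If a path of $\Z$ survives, then $X(S)>C$. So assume that $d$ cannot be reached from $s$ in $G^\circ-S$. Let $K$ be the set of vertices of $H$ that can be reached, and let $e(K)$ be the number of edges of $H$ inside $K$. Then $S$ contains the following pairwise disjoint groups of edges:
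\begin{enumerate}
\item[(i)] the $L$ edges $(s,d)$;
\item[(ii)] the $B$ edges $(v,d)$ for each $v\in K$, and the $B$ probes $(s,v)$ for each $v\notin K$;
\item[(iii)] for each $f\in E(H)$ with an end $v\notin K$, all $A$ edges $(s,f)$ or all $A$ edges $(f,v)$;
\item[(iv)] one edge of each of the $2n$ chains.
\end{enumerate}
Comparing their total size with $\Gamma$ gives $A\bigl(\binom r2-e(K)\bigr)\le n<A$. Hence $e(K)\ge\binom r2$, and thus $|K|\ge r$.

Suppose first that $|K|\ge r+1$. The probes $(s,v)$ with $v\in K$ occur in none of the groups. The number of them that lie in $S$ is therefore at most
\[
\Gamma-L-B|V(H)|-2n=B-A\binom r2+n<B .
\]
It follows that $X(S)>(r+1)B-B=C$.

Now let $|K|=r$. Then $K$ is a clique, and groups (i)--(iii) contain exactly $\Gamma-3n$ edges. Consider one of the first $n$ variables, with true literal $\lambda$. Since $v_{\bar\lambda}$ cannot be reached, $S$ contains $(s,\lambda^1)$ or $(\lambda^1,v_{\bar\lambda})$. Since $v_\lambda$ can be reached but $d$ cannot, $S$ contains $(v_\lambda,\lambda^4)$ or $(\lambda^4,d)$. Moreover, $S$ contains an edge of the chain of $\bar\lambda$. Over all variables these are $3n$ distinct edges of type 4), and they exhaust the budget. So $|S|=\Gamma$, and $S$ contains no rail, no probe $(s,v)$ with $v\in K$, and no edge $a_\lambda$ with $\lambda$ true. This gives $X(S)=rB=C$ together with (a) and (b).
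\end{proof}

We call a scenario with $X(S)=C$ \emph{tight}. By (a), it determines its clique $K$.

\section{Computational Complexity of Randomized Blocking Games}
\label{sec:complexity}

\paragraph{Randomized Interdiction.}
Take the selection network for $H=H_\varphi$ and $L=0$. For an integer $M\ge1$, let $\Lambda=kM$, and give every edge the capacity $\Lambda(X(\emptyset)+1)$. Then add the following edges, which we call \emph{outlets}. Every $v\in V(H)$ gets $B$ new edges $(v,d)$ of capacity $\Lambda$, and every block $c$ gets an edge $(d_c,d)$ of capacity $M$. Call this instance $I(\varphi,M)$. Its source is $s$ and its budget is $\Gamma$.

\begin{proposition}\label{prop:value}
The maximum robust value of a flow in $I(\varphi,M)$ is
\[
\Lambda C+\max_{\xi}\ \min_{(\alpha_1,\dots,\alpha_k)\in\F}\ \sum_{c=1}^k\xi_c(\alpha_c),
\]
where each $\xi_c:\{0,1\}^m\to\mathbb R_{\ge0}$ has total at most $M$. The same holds if the flow and $\xi$ are both required to be integral.
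\end{proposition}

\begin{proof}
Given a flow $x$, let $\xi_c(\alpha)$ be the amount on paths that end with $Q_{c,\alpha}$ followed by $(d_c,d)$. The total of $\xi_c$ is at most $M$. By Proposition~\ref{prop:intended}, a path that survives $S_K$ either ends with one of the $rB$ outlets of $K$ or is counted in some $\xi_c(\alpha_c(K))$. Hence
\begin{equation}\label{eq:upper}
x(S_K)\le\Lambda C+\sum_c\xi_c(\alpha_c(K)).
\end{equation}
Every tuple of $\F$ comes from some clique $K$, so the stated expression is an upper bound.

Conversely, let $\xi$ be given. Pair the probes $(s,v)$ with the outlets of $v$. Send $\Lambda(C+1)$ units along every path of $\Z$, send $\Lambda$ units along every probe and its outlet, and send $\xi_c(\alpha)$ units along $P_{c,\alpha}$ and $(d_c,d)$. This flow $x$ respects the capacities.

Let $S$ be any scenario. Replacing an outlet of a vertex of $H$ by its probe does not increase $x(S)$, so we may assume that $S$ contains no such outlet. Let $S'=S\cap E(G)$. The first two kinds of paths contribute $\Lambda X(S')$ to $x(S)$. If $X(S')\ge C+1$, then $x(S)\ge\Lambda C+\Lambda$, which suffices because $\sum_c\xi_c(\alpha_c)\le kM=\Lambda$. Otherwise $S'$ is tight by Proposition~\ref{prop:rigid}. Then $|S'|=\Gamma$, so $S=S'$. Its clique $K$ contains $g$, and (b) gives $x(S)\ge\Lambda C+\sum_c\xi_c(\alpha_c(K))$.

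Both constructions preserve integrality.
\end{proof}

\begin{theorem}\label{thm:flow}
Randomized network interdiction, and thus maximum robust flow, is \EXP-complete. This holds even for acyclic digraphs with polynomially bounded integral capacities.
\end{theorem}

\begin{proof}
The instance $I(\varphi,1)$ and its capacities have polynomial size. By Proposition~\ref{prop:value} and the minimax theorem, its value is
\[
kC+\min_\nu\ \sum_{c=1}^k\ \max_{\alpha\in\{0,1\}^m}\Pr_\nu[\alpha_c=\alpha],
\]
where $\nu$ ranges over the distributions on $\F$. Each maximum is at least $2^{-m}$, with equality exactly if $\alpha_c$ is uniform. So the value is at most $kC+k2^{-m}$ if and only if the tuple system is balanced. Proposition~\ref{prop:balanced} completes the proof.
\end{proof}

\begin{theorem}\label{thm:int}
The integral robust flow problem is \NEXP-complete, even for acyclic digraphs.
\end{theorem}

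\begin{proof}
We reduce from succinct \textsc{3-Sat}, which is \NEXP-complete~\cite{PY,Pap}. An instance is a circuit that maps the index of a clause to its three literals. It describes a formula $\psi$ on $2^h$ variables, and the question is whether $\psi$ is satisfiable.

Let $k=3$, $m=h+2$ and $M=2^h$. Half of the strings in $\{0,1\}^m$ denote the literals of $\psi$, and we call the other $2M$ strings \emph{fillers}. Let $\F$ contain the triple of every clause, and every triple that consists of a literal, its negation and a filler, in any order. This set is described by a formula $\varphi$ of polynomial size, with the clause index among its auxiliary variables. By Proposition~\ref{prop:value}, the robust value $\Lambda C+1$ can be reached integrally if and only if there are sets $T_1,T_2,T_3\subseteq\{0,1\}^m$ of size at most $M$ such that every triple of $\F$ has $\alpha_c\in T_c$ for some $c$.

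If $\psi$ is satisfiable, let each $T_c$ be the set of true literals. Conversely, let such sets be given. Each of them misses a filler. So for $c\ne c'$ and every literal $\ell$, we have $\ell\in T_c$ or $\bar\ell\in T_{c'}$. If $T_c$ contains $n_c$ of the two literals of some variable, this gives $n_c+n_{c'}\ge2$. Summing over the $M$ variables shows that equality holds throughout, so $n_1=n_2=n_3=1$. Now $\ell\in T_{c'}$ implies $\bar\ell\notin T_{c'}$ and hence $\ell\in T_c$. Thus all three sets describe the same assignment, and it satisfies every clause.
\end{proof}

\paragraph{Network Security Game.}
Without capacities, the attacker cannot be made to spread his weight over the paths of $\Z$ and the probes. We use the exposure instead to add up the bounds that the defender has to meet for the individual targets. If this sum leaves no slack, only scenarios of minimum exposure can be played.

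There are two obstacles. First, the reduction has to prescribe the probability of every vertex of $H$ without knowing a balanced distribution. The blank vertices make this possible. Second, a target of finite value may be left open with positive probability, whereas $d$ has to be cut off always. We therefore force the defender to spend this allowance on scenarios that we control. They use a bundle of $\Gamma+1$ edges, a device familiar from the gap examples in~\cite{BNO}.

\begin{theorem}\label{thm:game}
The network security game is \EXP-complete, even for acyclic digraphs with a single source.
\end{theorem}

\begin{proof}
Given a tuple system, take the selection network $G$ for $H=H_\varphi^+$. Let $X_0$ be the value of $X(\emptyset)$ for $L=0$, and choose
\[
L=\max\{X_0,\ 4(\Gamma_0+1)(C+3)\}.
\]
This is polynomial, and $X(\emptyset)=X_0+(C+1)L$. Add a new source $s^*$ and $\Gamma+1$ parallel \emph{entry edges} $(s^*,s)$. The budget remains $\Gamma$.

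The targets are $s$, $d$, the vertices of $H$, and $d_1,\dots,d_k$. Let $N$ be the number of clause vertices of $H_\varphi$, and let $\rho=1/(2N+2)$. We set
\[
b_s=1,\qquad b_d=0,\qquad b_{d_c}=\rho\,2^{-m}.
\]
For $v\in V(H)$, let $b_v=1/2$ if $v$ lies in the part of a variable, and $b_v=\rho$ if $v$ is $g$ or a clause vertex of $H_\varphi$. For blank vertices, choose $b_v$ such that every part sums to $1$. Thus $\sum_{v\in V(H)}b_v=r$. The value of target $t$ is $w_t=2\big/\bigl(b_t+\frac1{\Gamma+1}\bigr)$. So the game has value at most $1$ if and only if some strategy satisfies
\begin{equation}\label{eq:bounds}
\Pr[P\text{ survives}]\le\frac12\Bigl(b_t+\frac1{\Gamma+1}\Bigr)\qquad\text{for all targets $t$ and all $s^*$-$t$-paths $P$.}
\end{equation}
A \emph{leak} is a scenario that consists of all entry edges but one. By Proposition~\ref{prop:balanced}, the following two claims prove the theorem.

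\claim{If the tuple system is balanced, then some strategy satisfies \eqref{eq:bounds}.}
Let $\nu^*$ be a distribution on the $r$-cliques of $H_\varphi$ under which every $\alpha_c(K)$ is uniform. We extend $\rho\nu^*$ to a distribution $\nu$ on the $r$-cliques of $H_\varphi^+$. For every clause vertex $v$ of $H_\varphi$, we put weight $\rho(1-\Pr_{\nu^*}[v\in K])$ on a clique that consists of $v$, the blank vertices of all other parts that have one, and an assignment in which the literal of $v$ is true. So far the total weight is at most $\rho(N+1)=1/2$. We put the remaining weight on cliques that contain all blank vertices. Their assignments are unrestricted, and no vertex has collected more than $1/2$ yet. We can therefore draw the variables independently, with biases that bring both vertices of each variable to exactly $1/2$. Now
\[
\Pr_\nu[v\in K]=b_v\quad\text{for all }v\in V(H),\qquad \Pr_\nu[g\in K,\ \alpha_c(K)=\alpha]=\rho\,2^{-m}\quad\text{for all }c,\alpha .
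\]
With probability $1/2$, the defender plays $S_K$ for $K\sim\nu$. By Proposition~\ref{prop:intended}, a fixed path to $t$ then survives with probability at most $b_t$. Otherwise she plays a uniformly random leak, which every path survives with probability $1/(\Gamma+1)$. This gives \eqref{eq:bounds}.

\claim{If a strategy $\mu$ satisfies \eqref{eq:bounds}, then the tuple system is balanced.}
Let
\[
\gamma=\frac{X(\emptyset)-(\Gamma+1)C}{\Gamma}=\frac{X_0+L-(\Gamma_0+1)C}{\Gamma}.
\]
By the choice of $L$ we have $0\le\gamma\le2$. We assign weights to some paths of the attacker. An entry edge followed by a path of $\Z$ has weight $C+1$, an entry edge followed by a probe has weight $1$, and an entry edge alone has weight $\gamma$. If a scenario $S$ has $j$ entry edges and $S'=S\cap E(G)$, then the surviving weight is
\[
\Psi(S)=(\Gamma+1-j)\bigl(X(S')+\gamma\bigr).
\]
Put $\Psi^*=(\Gamma+1)(C+\gamma)$. By the definition of $\gamma$, we also have $\Psi^*=X(\emptyset)+\gamma$. The weighted sum of the inequalities \eqref{eq:bounds} reads
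\begin{equation}\label{eq:sum}
\mathbb E_\mu[\Psi(S)]\le\frac{\Gamma+1}2\Bigl(B\sum_{v\in V(H)}b_v+\gamma\Bigr)+\frac12\bigl(X(\emptyset)+\gamma\bigr)=\Psi^* .
\end{equation}

We next show that $\Psi(S)\ge\Psi^*$ for every scenario, with equality only for leaks and for tight scenarios of $G$. For $j=0$ this is Proposition~\ref{prop:rigid}. For $j=\Gamma$ the scenario is a leak, and $\Psi(S)=X(\emptyset)+\gamma=\Psi^*$. For $0<j<\Gamma$ we have
\[
\Psi(S)-\Psi^*\ge(\Gamma+1-j)\bigl(X(S')-C\bigr)-j(C+2),
\]
and we distinguish two cases.
\begin{itemize}
\item Let $j<4(\Gamma_0+1)$. Since $|S'|<\Gamma$, Proposition~\ref{prop:rigid} gives $X(S')-C\ge1$. So the right-hand side is at least $\Gamma+1-j(C+3)$, which is positive by the choice of $L$.
\item Let $j\ge4(\Gamma_0+1)$. At least $L-(\Gamma-j)=j-\Gamma_0$ of the edges $(s,d)$ survive. Hence $X(S')-C>(C+1)(j-\Gamma_0-1)\ge\frac34(C+1)j$. As $\Gamma+1-j\ge2$, the right-hand side exceeds $j\bigl(\frac32(C+1)-(C+2)\bigr)\ge0$.
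\end{itemize}

Together with \eqref{eq:sum}, this has two consequences. The strategy $\mu$ plays only leaks and tight scenarios, and \eqref{eq:bounds} holds with equality for every path of positive weight.

Now fix a path $P$ in $G$ from $s$ to a target $t$, and add up \eqref{eq:bounds} over its $\Gamma+1$ extensions by an entry edge. Exactly one extension survives a leak, and a tight scenario contains no entry edge. Therefore
\begin{equation}\label{eq:avg}
\Pr[\text{leak}]+(\Gamma+1)\Pr[S\text{ is tight and }P\text{ survives}]\le\frac{\Gamma+1}2\,b_t+\frac12 ,
\end{equation}
with equality if $P$ is a probe or belongs to $\Z$. We apply this three times. For an edge $(s,d)$, it gives $\Pr[\text{leak}]=1/2$. Let $\mathcal E$ be the event that $S$ is tight and its clique $K$ contains $g$. For a probe $(s,g)$, \eqref{eq:avg} and Proposition~\ref{prop:rigid}(a) give $\Pr[\mathcal E]=\rho/2$. For $P_{c,\alpha}$, \eqref{eq:avg} and Proposition~\ref{prop:rigid}(b) give
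\[
\Pr[\mathcal E\text{ and }\alpha_c(K)=\alpha]\le\frac\rho2\,2^{-m}.
\]
Conditioned on $\mathcal E$, every $\alpha_c(K)$ thus takes each value with probability at most $2^{-m}$, so it is uniform. A clique that contains $g$ is a clique of $H_\varphi$, and its tuple lies in $\F$. Hence the system is balanced.
\end{proof}

\section{Bounds on the Support of Optimal Strategies}
\label{sec:support}

Methods based on strategy generation add paths and scenarios one at a time, and they are efficient only if few of them are needed. Up to an additive error of $\varepsilon$ times the largest payoff, supports of size polynomial in $1/\varepsilon$ and the size of the network suffice, by the sampling argument of Alth\"ofer~\cite{Alt} and of Lipton and Young~\cite{LY}. Exact optimality is different.

\begin{proposition}\label{prop:support}
For every $m\ge1$, there are instances of size polynomial in $m$ of
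\begin{enumerate}
\item[(a)] the network security game, in which every optimal strategy of the defender uses at least $2^m$ scenarios;
\item[(b)] the robust flow problem, in which every optimal flow uses at least $2^m$ paths.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=1$, and let $\varphi$ have $m$ variables and no clauses. Then $\F=\{0,1\}^m$, and the system is balanced.

The game from Theorem~\ref{thm:game} has value at most $1$, so every optimal strategy satisfies \eqref{eq:bounds}. By the proof of the second claim, it plays for every $\alpha\in\{0,1\}^m$ a tight scenario with $\alpha_1(K)=\alpha$. These scenarios are distinct, which proves (a).

The instance $I(\varphi,1)$ has value $C+2^{-m}$. By \eqref{eq:upper}, an optimal flow sends at least $2^{-m}$ units through each of the $2^m$ tracks. No path contains two tracks, which proves (b).
\end{proof}

Gottschalk et al.\ ask whether a robust maximum flow over time can always be supported on polynomially many paths \cite[Section~5]{GKLPSW}. In their model, the adversary delays $\Gamma$ edges, and only flow that arrives within a time horizon counts.

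\begin{corollary}
The robust maximum flow over time problem of~\cite{GKLPSW} is \EXP-complete. For every $m$, it has an instance of size polynomial in $m$ in which every optimal solution uses at least $2^m$ paths.
\end{corollary}

\begin{proof}
With time horizon $1$, travel times $0$ and all delays at least $1$, a delayed path delivers nothing. Solutions and their values then coincide with those of the static problem \cite[Proposition~2]{GKLPSW}, so Theorem~\ref{thm:flow} and Proposition~\ref{prop:support} carry over. Membership in \EXP\ follows from the linear program (P$'$) in~\cite{GKLPSW}, which has exponential size.
\end{proof}

\section{Open Problems}
\label{sec:open}

We have determined the complexity of the network security game, of randomized interdiction and of integral robust flows in directed networks. Several restrictions of these problems are not covered by our proofs.

The most natural one concerns undirected networks. Our construction uses directions in an essential way: a path that enters the chain of a false literal must not be able to continue backwards along a rail. We do not know whether the undirected games are \EXP-complete.

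The hard instances of the security game have polynomially many targets, and their values are specified with high precision. It would be interesting to know whether the game stays as hard for small integral values, or for a constant number of different values. With a single value, it reduces to a minimum cut.

Finally, our reductions distinguish values that are extremely close to each other, so they say nothing about approximation. In particular, we leave open whether the factor $O(\Gamma)$ of~\cite{BNO} for randomized interdiction can be improved in polynomial time.

\end{document}
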